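\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\norm}[1]{\left\Vert{#1}\right\Vert}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{The Saturn ring and dipole limits around a spherical colloid, by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alama, Bronsard and Lamy identified the limits of the Landau-de~Gennes model outside a very small and a very large spherical particle. We give short proofs of both theorems. For small particles, the Pohozaev identity and the maximum principle give uniform convergence with a rate. For large particles, we compare the limiting harmonic map with its own dilations and find that its angle with the vertical is monotone along rays. This shows at once that the map is continuous away from a single point, with no partial regularity theory and no study of level sets.
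\end{abstract}

\section{Introduction}

A colloid particle with normal anchoring frustrates the uniform alignment of the surrounding nematic liquid crystal. Two patterns are observed: a ``Saturn ring'' around the equator, and a ``dipole'' with one point defect near a pole \cite{LPCS,Stark}. Alama, Bronsard and Lamy \cite{ABL} derived them from Landau-de~Gennes theory, as the limits of small and large particle size. The purpose of this note is to prove their two main theorems by simpler means.

The nematic fills $\Omega_{r_0}=\{x\in\mathbb R^3\colon\abs x>r_0\}$. It is described by a map $Q$ into the space $\mathcal S_0$ of traceless symmetric $3\times3$ matrices, with energy
\begin{equation}\label{F}
\mathcal F(Q)=\int_{\Omega_{r_0}}\Big[\frac L2\abs{\nabla Q}^2+f(Q)\Big]+\frac W2\int_{\partial\Omega_{r_0}}\abs{Q-Q_s}^2 .
\end{equation}
Here $L>0$, $W\in(0,\infty]$, and
\[
f(Q)=-\frac a2\tr (Q^2)-\frac b3\tr (Q^3)+\frac c4\big(\tr (Q^2)\big)^2+C_0,\qquad a\ge0,\quad b,c>0,
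\]
is normalized by $\min f=0$. Its zero set is $\mathcal U_*=\{s_*(n\otimes n-I/3)\colon n\in\mathbb S^2\}$, where $s_*=s_*(a,b,c)>0$. The states preferred at the particle and at infinity are
\[
Q_s=s_*(e_r\otimes e_r-I/3),\qquad Q_\infty=s_*(e_z\otimes e_z-I/3).
\]
Equilibria satisfy
\begin{equation}\label{EL}
L\Delta Q=\nabla f(Q)\ \text{ in }\Omega_{r_0},\qquad Q-\frac LW\,\partial_rQ=Q_s\ \text{ on }\partial\Omega_{r_0},
\end{equation}
with the gradient of $f$ taken in $\mathcal S_0$. The value $W=\infty$ stands for the Dirichlet condition $Q=Q_s$. The far-field condition is
\begin{equation}\label{far}
\int_{\Omega_{r_0}}\frac{\abs{Q-Q_\infty}^2}{\abs x^2}<\infty .
\end{equation}

\paragraph*{The small particle limit.}
The first result is \cite[Theorem~1]{ABL}, with a uniform estimate in place of local uniform convergence.

\begin{thm}\label{thm:small}
Let $w\in(0,\infty]$ and
\[
Q_0=\frac{w}{3+w}\,\frac{Q_s}{r^3}+\Big(1-\frac{w}{1+w}\,\frac1r\Big)Q_\infty .
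\]
If $r_0^2\le L$, every finite-energy solution of \eqref{EL}-\eqref{far} satisfies
\[
\sup_{\abs x\ge1}\abs{Q(r_0x)-Q_0(x)}\le C\Big(\frac{r_0^2}{L}\Big)^{1/5}+C\abs{\frac{L}{r_0W}-\frac1w},
\]
with $C=C(a,b,c)$. In particular $Q(r_0\,\cdot)\to Q_0$ uniformly as $(r_0^2/L,\,r_0W/L)\to(0,w)$.
\end{thm}

The proof in \cite{ABL} (we refer throughout to the arXiv version) rests on an interpolation inequality, adapted from \cite{BBH} by means of $L^p$ estimates for the oblique derivative problem. That inequality fails in the exterior domain (Remark~\ref{rem:interp}). We use the Pohozaev identity instead, and need no elliptic estimate at the boundary.

\paragraph*{The large particle limit.}
Following \cite{ABL}, we call $Q$ \emph{axially symmetric} if $Q(Rx)=RQ(x)R^t$ for all rotations $R$ about the $z$-axis, and $e_\theta$ is an eigenvector of $Q$ at each point. A director field is axially symmetric if it has the form
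\begin{equation}\label{nu}
n_u=\sin u(\rho,z)\,e_\rho+\cos u(\rho,z)\,e_z .
\end{equation}
The second result is \cite[Theorem~2]{ABL}.

\begin{thm}\label{thm:large}
Let $W=\infty$, and let $Q$ minimize \eqref{F} among axially symmetric maps satisfying \eqref{far}. As $r_0^2/L\to\infty$, a subsequence of the maps $Q(r_0\,\cdot)$ converges to $Q_*=s_*(n\otimes n-I/3)$, locally uniformly in $\overline\Omega_1\setminus\{p_0\}$. The map $n$ minimizes $\int_{\Omega_1}\abs{\nabla n}^2$ among axially symmetric $\mathbb S^2$-valued maps with
\begin{equation}\label{nbc}
n=e_r\ \text{ on }\partial\Omega_1,\qquad\int_{\Omega_1}\frac{n_1^2+n_2^2}{\abs x^2}<\infty .
\end{equation}
It has exactly one singular point $p_0$, which lies on the $z$-axis with $\abs{p_0}>1$, and it is analytic in $\overline\Omega_1\setminus\{p_0\}$.
\end{thm}

The difficulty is to count the defects. The argument of \cite{ABL} starts from the interior and boundary regularity theory of Hardt, Kinderlehrer and Lin \cite{HKL} for axially symmetric minimizers. It then shows, by folding and analytic continuation, that the sets $\{n_3>0\}$ and $\{n_3<0\}$ are connected, and concludes by plane topology. Variants of this method appear in \cite{ABGL,BCS}.

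We replace all three ingredients by one fact: the angle between $n$ and $e_z$ is monotone in $r$. On the axis this angle can only be $0$ or $\pi$, so it jumps at most once on each half-axis, and an explicit barrier leaves only one half-axis to consider. Monotonicity also gives continuity at all other points. The passage from convergence in energy to uniform convergence uses the same published estimate as \cite{ABL}.

The tools are classical. Comparing a minimizer with its dilations, through their maximum and minimum, is modelled on Hardt and Simon \cite{HS} and is a variational form of the sliding method \cite{BN}. The closest precedent for these maps is \cite[Theorem~5.1]{HKL}, which counts defects by rearrangement for special boundary data that do not include ours. Inequality \eqref{V} below is the usual bound of energy by area \cite{BCL}, also used in \cite{ABL}. To keep the defect off the particle we follow the blow-up scheme of \cite{SU}, which here reduces to an ODE.

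Section~\ref{sec:first} contains a uniform bound needed in both regimes. Theorem~\ref{thm:small} is proved in Section~\ref{sec:small} and Theorem~\ref{thm:large} in Section~\ref{sec:large}. No result of \cite{ABL} is used.

\paragraph*{Notations:}
$(\rho,\theta,z)$ are cylindrical coordinates with frame $(e_\rho,e_\theta,e_z)$. We set $r=\abs x$ and $e_r=x/r$, and $\varphi=\varphi(x)\in[0,\pi]$ is the angle between $x$ and $e_z$. We write $u\wedge v=\min(u,v)$ and $u\vee v=\max(u,v)$.

\section{Rescaling and first properties of equilibria}\label{sec:first}

From now on $Q$ denotes the rescaled map on $\Omega:=\Omega_1$. With $\e=r_0^2/L$ and $\tau=L/(r_0W)\in[0,\infty)$, problem \eqref{EL} reads
\begin{equation}\label{eq}
\Delta Q=\e\nabla f(Q)\ \text{ in }\Omega,\qquad Q-\tau\,\partial_rQ=Q_s\ \text{ on }\partial\Omega,
\end{equation}
and the energy density is $e_\e(Q)=\frac12\abs{\nabla Q}^2+\e f(Q)$. Since $\nabla f$ is cubic, finite-energy solutions are smooth in $\overline\Omega$ by the usual bootstrap.

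Under \eqref{far}, the Sobolev inequality $\norm{Q-Q_\infty}_{L^6(r>2)}\le C\norm{\nabla Q}_{L^2(r>2)}$ holds. By H\"older's inequality,
\begin{equation}\label{avg}
\fint_{B_R(x)}\abs{Q-Q_\infty}\le CR^{-1/2}\norm{\nabla Q}_{L^2(r>2)}\qquad\text{if }\abs x\ge R+2 .
\end{equation}

\begin{lem}\label{lem:bound}
There is $M=M(a,b,c)$ such that $\abs Q\le M$ for every finite-energy solution of \eqref{eq} satisfying \eqref{far}.
\end{lem}

\begin{proof}
Choose $M\ge\abs{Q_\infty}=\abs{Q_s}$ so that $Q\cdot\nabla f(Q)\ge0$ for $\abs Q\ge M$. Then $u=(\abs Q-M)_+$ is subharmonic and $u\le\abs{Q-Q_\infty}$. By \eqref{avg} and the mean value inequality, $u\to0$ at infinity. If $u\not\equiv0$, it therefore has a positive maximum on $\partial\Omega$. At that point $Q\cdot\partial_rQ\le0$, so $\abs Q^2=Q\cdot Q_s+\tau\,Q\cdot\partial_rQ\le M\abs Q$, a contradiction.
\end{proof}

\section{Small particle: the harmonic limit}\label{sec:small}

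\begin{proof}[Proof of Theorem~\ref{thm:small}.]
Here $\e\le1$, and constants depend only on $a,b,c$. The map
\[
P_\tau=\frac{Q_s}{(1+3\tau)r^3}+\Big(1-\frac1{(1+\tau)r}\Big)Q_\infty
\]
is harmonic, because the entries of $Q_s$ are spherical harmonics of degree two, and it satisfies the boundary condition in \eqref{eq}. Moreover $Q_0=P_{1/w}$ and $\abs{P_\tau-P_{1/w}}\le C\abs{\tau-1/w}$. So it suffices to show that $U=Q-P_\tau$ satisfies $\abs U\le C\e^{1/5}$. By Lemma~\ref{lem:bound}, $\abs{\Delta U}=\abs{\Delta Q}\le K\e$ for a constant $K$.

\medskip\noindent\textbf{Step 1.} The Dirichlet energy in $\{r>2\}$ is bounded.

The interior gradient estimate gives $\abs{\nabla Q}\le C$ on $\{r=2\}$. Integrate the Pohozaev identity
\[
\sum_j\partial_j\big(x_j\,e_\e(Q)-r\,\partial_rQ\cdot\partial_jQ\big)=\tfrac12\abs{\nabla Q}^2+3\e f(Q)
\]
over $\{2<r<R\}$ and discard terms of favourable sign:
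\[
\frac12\int_{2<r<R}\abs{\nabla Q}^2\le2\int_{r=2}\abs{\partial_rQ}^2+R\int_{r=R}e_\e(Q).
\]
Since $e_\e(Q)$ is integrable, the last term tends to $0$ along a sequence $R\to\infty$. Hence $\norm{\nabla Q}_{L^2(r>2)}\le C$.

\medskip\noindent\textbf{Step 2.} Conclusion by the maximum principle.

Take $R=\e^{-2/5}\ge1$. If $\abs x\ge3R$, then $Q(x)$ differs from its average over $B_R(x)$ by at most $C\e R^2$. With \eqref{avg} and $\abs{P_\tau-Q_\infty}\le C/r$ this gives
\[
\abs{U(x)}\le C(\e R^2+R^{-1/2})\le C\e^{1/5}\qquad\text{for }\abs x\ge3R .
\]
For $A\in\mathcal S_0$ with $\abs A=1$, the function $h=A\cdot U+K\e r^2$ is subharmonic. Its maximum over $\{1\le r\le3R\}$ is attained on one of the two spheres. If it is attained on $\{r=3R\}$, it is at most $C\e^{1/5}$. If it is attained on $\{r=1\}$, then $\partial_rh\le0$ at that point, so $A\cdot U=\tau A\cdot\partial_rU\le0$ there, and the maximum is at most $K\e$. In both cases $A\cdot U\le C\e^{1/5}$ in the whole shell, and $A$ is arbitrary.
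\end{proof}

\begin{rem}\label{rem:interp}
The inequality used in \cite{ABL} is $\norm{\nabla u}_\infty^2\le C\norm{\Delta u}_\infty\norm u_\infty$, for $u=\tau\partial_ru$ on $\partial\Omega$. Let $\chi$ be a smooth cut-off equal to $1$ on $[0,1]$, and take $u=\big(1-\frac1{(1+\tau)r}\big)\chi(r/R)$. As $R\to\infty$ the right-hand side is $O(R^{-2})$, while $\abs{\nabla u}=1/(1+\tau)$ on $\partial\Omega$. This harmonic mode is the one excluded by Step~1.
\end{rem}

\section{Large particle: the monotone dipole}\label{sec:large}

Besides linear elliptic theory, we use three standard results.

\begin{itemize}
\item[(A)] \emph{Continuous harmonic maps are analytic} \cite{LU,HKW,Morrey}. An $\mathbb S^2$-valued weak $H^1$ solution of $-\Delta n=\abs{\nabla n}^2n$ is analytic in any open set where it is continuous. This extends to an analytic part of the boundary, if $n$ is continuous up to it and has analytic boundary values.

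\item[(B)] \emph{Lifting} \cite{BBM}. An $\mathbb S^1$-valued $H^1_{loc}$ map on a simply connected planar domain has an $H^1_{loc}$ phase. An integer-valued $H^{1/2}_{loc}$ function on a connected domain or arc is constant.

\item[(C)] \emph{The small energy estimate} \cite{MZ,NZ}, \cite[\S\S2--3]{CLR}. Let $Q_k$ be uniformly bounded smooth solutions of \eqref{eq} with $\tau=0$ and $\e=\e_k\to\infty$. There are $\eta,s_0>0$ with the following property. If $x_0\in\overline\Omega$, $0<s<s_0$ and
\[
\limsup_{k\to\infty}\frac1s\int_{\Omega\cap B_s(x_0)}e_{\e_k}(Q_k)<\eta,
\]
then $\nabla Q_k$ is bounded, uniformly in $k$, in a neighborhood of $x_0$ in $\overline\Omega$.
\end{itemize}
The references for (C) apply it to minimizers in bounded domains. Its proof in \cite{CLR} is local and uses only the equation, the boundary values and the uniform bound. It is applied in the same way, to symmetric minimizers in $\Omega$, in \cite{ABGL}.

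In the $(\rho,z)$-plane let $D=\{\rho>0,\ r>1\}$ and $\Gamma=\{\rho>0,\ r=1\}$. For $u\in H^1_{loc}(D)$ set
\[
E(u)=\int_D\Big(\abs{\nabla u}^2+\frac{\sin^2u}{\rho^2}\Big)\rho\,d\rho\,dz,\qquad
\mathcal A=\{u\colon E(u)<\infty,\ u=\varphi\text{ on }\Gamma\}.
\]
We write $E(u;X)$ for the integral over $X\subset D$. The axis has zero capacity, so for $u\in\mathcal A$ the map \eqref{nu} is in $H^1_{loc}$ across it, and $\int_\Omega\abs{\nabla n_u}^2=2\pi E(u)$. The integral condition in \eqref{nbc} is automatic, since $\rho\le r$. Conversely, if $n_u=e_r$ on $\partial\Omega$, then by (B) the trace of $u-\varphi$ is a constant multiple of $2\pi$. Thus the minimization problem for $n$ in Theorem~\ref{thm:large} is that of $E$ in $\mathcal A$.

The class $\mathcal A$ is not empty. It contains $\varphi(x)-\min(r-1,1)\,\varphi(x+3e_z)$, whose energy density is bounded for $r<2$ and equals $18\abs x^{-2}\abs{x+3e_z}^{-2}$ for $r>2$. Both $\mathcal A$ and $E$ are invariant under the reflection
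\[
u^*(\rho,z)=\pi-u(\rho,-z).
\]

\begin{thm}\label{thm:dipole}
Let $\psi$ minimize $E$ in $\mathcal A$. After replacing $\psi$ by $\psi^*$ if necessary, $0\le\psi<\varphi$ in $D$ and $\psi$ is decreasing in $r$. There is $d\in(1,\infty)$ such that $n_\psi$ is discontinuous at $p_0=-de_z$ and analytic in $\overline\Omega\setminus\{p_0\}$.
\end{thm}

Call a function of finite energy \emph{minimal} if it minimizes $E$ for its own trace on $\Gamma$. A minimal function solves
\begin{equation}\label{pde}
\partial_\rho^2u+\frac1\rho\partial_\rho u+\partial_z^2u=\frac{\sin2u}{2\rho^2}\quad\text{in }D.
\end{equation}
It is smooth in $D$, and up to $\Gamma$ if its trace is smooth. The function $\varphi$ also solves \eqref{pde}, but $E(\varphi)=\infty$. The right-hand side is Lipschitz in $u$, so the strong maximum principle gives:
\begin{equation}\label{smp}
\text{if }u\le v\text{ both solve \eqref{pde}, then }u<v\text{ in }D\text{ or }u\equiv v .
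\end{equation}

\begin{lem}\label{lem:comp}
If $u,v$ are minimal and $u\le v$ on $\Gamma$, then either $u<v$ in $D$ or $u\ge v$ in $D$.
\end{lem}

\begin{proof}
The functions $u\wedge v$ and $u\vee v$ have the traces of $u$ and $v$ respectively, and $E(u\wedge v)+E(u\vee v)=E(u)+E(v)$. Hence both are minimal. Apply \eqref{smp} to $u\le u\vee v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dipole}.]
\textbf{Preliminaries.}
Truncating $\psi$ to $[0,\pi]$ preserves its trace, and lowers the energy unless it leaves $\psi$ unchanged. So $0\le\psi\le\pi$. In spherical coordinates,
\[
E(u)=\int_1^\infty\Big[V\big(u(r,\cdot)\big)+r^2\int_0^\pi(\partial_ru)^2\sin\varphi\,d\varphi\Big]dr,
\]
where
\begin{equation}\label{V}
V(g)=\int_0^\pi\Big(g'^2\sin\varphi+\frac{\sin^2g}{\sin\varphi}\Big)d\varphi\ \ge\ 2\int_0^\pi\abs{(\cos g)'}\,d\varphi .
\end{equation}
Suppose that $0\le g\le\pi$ and $V(g)<\infty$. By \eqref{V}, $g$ has limits at both endpoints. They belong to $\{0,\pi\}$, because $1/\sin\varphi$ is not integrable there. Consequently
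\begin{equation}\label{four}
V(g)\ge4=V(\varphi)\qquad\text{if $g$ takes the value }\pi/2 .
\end{equation}

\medskip\noindent\textbf{Step 1.} Up to reflection, $\psi<\varphi$ in $D$.

By Lemma~\ref{lem:comp}, the two minimizers $\psi$ and $\psi^*$ are ordered. Exchanging them if necessary, we assume $\psi\le\psi^*$, so that $\psi\le\pi/2$ on $\{z=0\}$. Then $\psi\vee\varphi=\pi/2$ on $\{z=0\}$, and \eqref{four} gives, for almost every $r$,
\[
V(\psi\wedge\varphi)=V(\psi)+V(\varphi)-V(\psi\vee\varphi)\le V(\psi).
\]
Also $\abs{\partial_r(\psi\wedge\varphi)}\le\abs{\partial_r\psi}$. Hence $\psi\wedge\varphi$ minimizes $E$ in $\mathcal A$, and so solves \eqref{pde}. It is not identically $\varphi$, whose energy is infinite. By \eqref{smp}, $\psi\wedge\varphi<\varphi$, which is the claim.

\medskip\noindent\textbf{Step 2.} $\psi$ decreases along rays from the origin, and along rays from the south pole $S=-e_z$.

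Let $T$ be the dilation of ratio $\lambda>1$ centered at $0$ or at $S$, that is, $Tx=\lambda x$ or $Tx=\lambda x+(\lambda-1)e_z$. In both cases $T(D\cup\Gamma)\subset D$ and $\varphi\circ T\le\varphi$. The function $\psi\circ T$ is minimal. Indeed, a competitor $v$ for it yields a competitor for $\psi$, equal to $v\circ T^{-1}$ in $TD$ and to $\psi$ elsewhere, and $E(v\circ T^{-1};TD)=\lambda E(v)$. By Step~1,
\[
\psi\circ T<\varphi\circ T\le\varphi=\psi\quad\text{on }\Gamma .
\]
This excludes the second alternative in Lemma~\ref{lem:comp}, so $\psi\circ T<\psi$ in $D$.

\medskip\noindent\textbf{Step 3.} $n_\psi$ is continuous away from one point.

On the upper half-axis, $n_\psi$ extends continuously because $0\le\psi\le\varphi$. For the lower one, let $G$ be the set of $r>1$ with $V(\psi(r,\cdot))<\infty$, whose complement is null. On $G$ the limit $\ell(r)=\lim_{\varphi\to\pi}\psi(r,\varphi)$ belongs to $\{0,\pi\}$, and it is nonincreasing by Step~2. So there is $d\in[1,\infty]$ such that $\ell=\pi$ for $r<d$ and $\ell=0$ for $r>d$. When $\ell(r)=\pi$, the function $\psi(r,\cdot)$ goes from $0$ to $\pi$. By \eqref{four}, $4(d-1)\le E(\psi)$, so $d$ is finite.

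For $r_1,r_2\in G$ with $r_1<d$ and $r_2>d$, Step~2 gives
\[
\psi(r_1,\varphi)\le\psi(r,\varphi)\le\pi\quad(1\le r\le r_1),\qquad
0\le\psi(r,\varphi)\le\psi(r_2,\varphi)\quad(r\ge r_2).
\]
Thus, as $\varphi\to\pi$, $\psi$ tends uniformly to $\pi$ in the first range and to $0$ in the second. It follows that $n_\psi$ is continuous in $\overline\Omega\setminus\{p_0\}$, with $p_0=-de_z$. By \eqref{pde} it solves the harmonic map equation off the axis, hence weakly in $\Omega$, since the axis has zero capacity. By (A) it is analytic in $\overline\Omega\setminus\{p_0\}$.

If $d>1$, then $n_\psi$ jumps from $-e_z$ to $e_z$ at $p_0$ along the axis. It only remains to prove that $d>1$.

\medskip\noindent\textbf{Step 4.} The defect does not touch the particle.

For $s>0$ set $\psi_s(y)=\psi(S+sy)$ on $\{\rho>0,\ z<0\}$. By Step~2, as $s\downarrow0$ these functions increase to a limit $g$. It is a bounded, $0$-homogeneous solution of \eqref{pde}, that is, a function of $\varphi\in(\pi/2,\pi)$ with
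\[
\sin\varphi\,(g'\sin\varphi)'=\sin g\cos g .
\]
Interior and boundary gradient estimates for \eqref{pde}, on balls of radius $\rho/2$, give $\abs{\nabla\psi}\le C/\rho$ near $S$. Integrating vertically from $\Gamma$, we get $\abs{\psi_s(1,-t)-\pi}\le C(t+s)$ for small $s,t>0$. Hence $g(\pi/2)=\pi$, and the ODE integrates to
\[
(g'\sin\varphi)^2=\sin^2g+g'(\pi/2)^2 .
\]
If $g'(\pi/2)\ne0$, then $g$ is unbounded as $\varphi\to\pi$. So $g'(\pi/2)=0$, and $g\equiv\pi$ by uniqueness for the ODE. In other words, $\psi_s\to\pi$ pointwise.

Let $\delta(z)=1-\abs{z+2}$. Define $h=\pi\min\{1,(2-\rho/\delta)_+\}$ where $\delta>0$, and $h=0$ elsewhere. The energy density of $h$ vanishes outside $X=\{\delta<\rho<2\delta\}$ and is at most $C/\delta^2$ in $X$, so $h$ has finite energy. Since $\psi_s\vee h$, scaled back, is a competitor for $\psi$,
\[
E(\psi_s;\{\psi_s<h\})\le E(h;X\cap\{\psi_s<h\})\longrightarrow0\qquad\text{as }s\to0 .
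\]
The limit follows by dominated convergence, because $h<\pi$ in $X$.

On the other hand, $\psi_s<\pi=h$ for $0<\rho<\frac12$ and $\abs{z+2}<\frac12$. If $d=1$, then $\psi_s(0,z)=0$ for all $z<0$. The integrand of $E$ is at least $2\abs{\partial_\rho\cos\psi_s}$, so
\[
E(\psi_s;\{\psi_s<h\})\ge2\int_{-5/2}^{-3/2}\big(1-\cos\psi_s(\tfrac12,z)\big)\,dz\longrightarrow4 .
\]
This contradiction shows that $d>1$.
\end{proof}

\begin{rem}
The minimizer is unique up to reflection. If $\psi_1,\psi_2<\varphi$ are two minimizers, the argument of Step~2 gives $\psi_1(\lambda x)<\psi_2(x)$ for all $\lambda>1$. Hence $\psi_1\le\psi_2$, and the reverse inequality holds by symmetry.
\end{rem}

We finish with the passage to the limit, whose energy argument is the standard one of \cite{BBH}.

\begin{proof}[Proof of Theorem~\ref{thm:large}.]
Let $Q_\e$ be the rescaled minimizers, with $\e\to\infty$. For $u\in\mathcal A$ the map $s_*(n_u\otimes n_u-I/3)$ is admissible, so
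\begin{equation}\label{upper}
\int_\Omega e_\e(Q_\e)\le2\pi s_*^2\inf_{\mathcal A}E .
\end{equation}
A subsequence therefore converges, weakly in $H^1_{loc}(\overline\Omega)$ and almost everywhere, to an axially symmetric $\mathcal U_*$-valued map $Q_*$ with trace $Q_s$ and $\nabla Q_*\in L^2(\Omega)$.

Write the entries of $Q_*$ in the frame $(e_\rho,e_\theta,e_z)$, as functions on $D$. The eigenvalue $Q_{*\theta\theta}$ takes only the values $-s_*/3$ and $2s_*/3$. By (B) it is constant, and by the boundary condition it equals $-s_*/3$. So the director of $Q_*$ is orthogonal to $e_\theta$, and $(Q_{*zz}-Q_{*\rho\rho}+2iQ_{*\rho z})/s_*$ has modulus one. By (B) we may write it as $e^{2i\psi}$ with $\psi\in H^1_{loc}(D)$. Then
\[
Q_*=s_*(n_\psi\otimes n_\psi-I/3),\qquad\frac12\int_\Omega\abs{\nabla Q_*}^2=2\pi s_*^2E(\psi).
\]
On $\Gamma$, $\psi-\varphi$ takes values in $\pi\mathbb Z$, so after subtracting a constant we have $\psi\in\mathcal A$.

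By lower semicontinuity and \eqref{upper}, $\psi$ minimizes $E$ in $\mathcal A$, $\nabla Q_\e\to\nabla Q_*$ strongly in $L^2$, and $\e\int_\Omega f(Q_\e)\to0$. Theorem~\ref{thm:dipole} gives the stated properties of $n=n_\psi$ and $p_0$.

The axially symmetric maps are the fixed points of the action $Q\mapsto RQ(R^t\cdot)R^t$ of the compact group $\{R\in O(3)\colon Re_z=e_z\}$, which preserves the energy. Averaging test functions over this group shows that $Q_\e$ solves \eqref{eq} with $\tau=0$. By Lemma~\ref{lem:bound}, $\abs{Q_\e}\le M$. At any $x_0\in\overline\Omega\setminus\{p_0\}$ the map $Q_*$ is smooth, so
\[
\lim_{\e\to\infty}\frac1s\int_{\Omega\cap B_s(x_0)}e_\e(Q_\e)=\frac1{2s}\int_{\Omega\cap B_s(x_0)}\abs{\nabla Q_*}^2=O(s^2)\qquad\text{as }s\to0 .
\]
By (C) the maps $Q_\e$ are equi-Lipschitz near $x_0$, and so they converge to $Q_*$ uniformly there.
\end{proof}

\end{document}
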